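\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Finite Order Arnold-type Invariants]
{Finite Order Arnold-type Invariants of Curves on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

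\begin{abstract}
V.~Tchernov determined when a function on one stratum of the discriminant in
the space of curves on a surface is the derivative of an Arnold-type
invariant. We solve the corresponding problem for all three strata together
and in every finite order. On any surface, every rational weight system of
order at least two is integrable. Apart from three surfaces, every rational
invariant of finite order is a sum over sets of double points. For curves on
a hyperbolic surface that are not homotopic to powers of simple curves, we
find exactly when integrability holds over all Abelian groups.
\end{abstract}

\maketitle

Surfaces are smooth and connected, but need not be compact or orientable.
The boundary of the ambient surface $F$, if there is one, is removed.

\section{Introduction}

A generic family of curves on a surface passes through triple points, direct
self-tangencies and inverse self-tangencies. V.~Arnold~\cite{Arnold} defined
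his invariants $\St$, $J^+$ and $J^-$ of planar curves by prescribing their
jumps at these events. On an arbitrary surface the jump may depend on the
homotopy classes of the loops into which the singular point cuts the curve.
V.~Tchernov~\cite{T1} proved that jumps of this kind, prescribed on one of the
three strata, come from an invariant exactly when they add up to zero along
one explicit loop of curves (two loops may be needed on the Klein bottle).
Similar results were obtained independently by A.~Inshakov~\cite{Inshakov}.

These invariants have order one in the sense of Vassiliev theory. There are
many more invariants of order one, since an invariant may jump on all three
strata, and the jump may depend on how the curve winds around the singular
point. T.~Nowik described all of them, over $\Q$, for the plane~\cite{N1} and
the sphere~\cite{N2}. Examples of higher order are given by Gauss diagram
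formulas; see M.~Polyak~\cite{Polyak} and, for curves on surfaces,
N.~Ito~\cite{Ito}.

We treat every order on every surface. The highest derivative of an invariant
of order $n$ satisfies certain local relations, and a function satisfying
them is called a weight system. We prove that over $\Q$ Tchernov's loops are
the only obstructions in the whole theory: they occur in order one, and every
weight system of order $n\ge2$ is integrable. Unless the surface is the
sphere, the projective plane or the Klein bottle, we also prove that every
invariant of order at most $n$ is a sum over the sets of at most $n$ double
points. These are analogs of the theorems of M.~Kontsevich~\cite{Kontsevich}
and M.~Goussarov~\cite{GPV} on knots.

The integrability statement is false for arbitrary Abelian groups. For curves
on a hyperbolic surface that are not homotopic to powers of simple curves, we
show that it holds for all groups if and only if the lifting of the curve to
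the spherical tangent bundle is not a proper power.

As in V.~Vassiliev's work~\cite{Vassiliev}, the proofs use spaces of curves
with marked points. We regard a weight system as a relative cohomology class
of degree $3n$ of the space of curves with $n$ marked points on the surface.
We stratify this space by the number of branches through each marked point.
Once the symmetries of the surface are taken into account, only one stratum
has cohomology in the relevant degree: the one where all the marked points are
double points.

\section{Invariants of Finite Order}
\subsection{Basic facts and definitions.}

A {\em curve\/} on $F$ is an immersion $c:S^1\to F$ of the oriented circle.
Its velocity defines a loop $\vec c$ in the spherical tangent bundle $STF$.
We fix a connected component $\cC$ of the space of curves and a curve
$\xi\in\cC$.

A point $p\in F$ is {\em ordinary\/} for $c$ if no branch, one branch, or
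exactly two transverse branches of $c$ pass through it. The number of branches
is the {\em multiplicity\/} of $p$. All other points are {\em singular}. A
singular point is {\em simple\/} if it is a triple point with pairwise
transverse branches, or a double point with tangency of order one. Such a
point has a positive and a negative resolution~\cite{Arnold}. The signs depend
only on the local picture and on the cyclic order of the branches.

A curve is {\em $n$-singular\/} if it has exactly $n$ singular points, all of
them simple, and {\em generic\/} if it has none. An {\em invariant\/} is a
locally constant function $v$ from the generic curves of $\cC$ to an Abelian
group $G$. For an $n$-singular curve $c$ with resolutions $c_\epsilon$,
$\epsilon\in\{\pm1\}^n$, put
\[
v^{(n)}(c)=\sum_\epsilon \epsilon_1\cdots\epsilon_n\,v(c_\epsilon).
\]
As in~\cite{N1,Ito}, we say that $v$ has {\em order at most $n$\/} if
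$v^{(n+1)}=0$. Then $v^{(n)}$ is called the {\em symbol\/} of $v$.

\subsection{Weight systems.}

Consider the pairs $(c,P)$, where $c\in\cC$ and $P$ is a set of $n$ simple
singular points of $c$. Nothing is required of $c$ away from $P$. Let $[c,P]$
denote the path component of $(c,P)$ in the space of such pairs.

Suppose that a curve has a set $P$ of $n-1$ simple singular points and one
more point of one of the following kinds: a tangency of order two; a tangency
of order one crossed transversally by a third branch; a quadruple point with
pairwise transverse branches. A small loop in the two-parameter unfolding of
this last point meets curves $c_j$ with an additional simple singular point
$q_j$. If $\epsilon_j$ are the signs of these crossings, the corresponding
{\em local relation\/} is
\begin{equation}\label{local}
\sum_j\epsilon_j\,[c_j,P\cup\{q_j\}]=0.
\end{equation}

\begin{defin}
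Let $\cA_n$ be the Abelian group generated by the classes $[c,P]$ subject to
the local relations. A {\em weight system of order $n$\/} is a homomorphism
$\psi:\cA_n\to G$. It is {\em integrable\/} if it is the symbol of a
$G$-valued invariant of order at most $n$.
\end{defin}

Every symbol is a weight system. Indeed, along a generic path of pairs
$v^{(n)}$ changes only by values of $v^{(n+1)}$, and its value on the left
side of~\eqref{local} is the total change of $v^{(n-1)}$ along a closed loop.

\subsection{Obstructions in order one.}\label{orderone}

For a generic loop $\gamma$ in $\cC$, let $\Delta(\gamma)\in\cA_1$ be the
signed sum of the classes of the singular curves on it. By~\eqref{local} this
defines a homomorphism $\Delta:\pi_1(\cC,\xi)\to\cA_1$. (Around a $2$-singular
curve the four terms cancel in pairs.) A weight system $\psi$ of order one is
integrable if and only if its {\em periods\/} $\psi(\Delta(\gamma))$ vanish.

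Let $\gamma_1$ be the loop which creates two opposite kinks on $\xi$, slides
one of them along the curve until it returns to its position, and cancels the
kinks. If $\xi$ is an orientation preserving curve on the Klein bottle $K$,
lift it to the orientation covering torus, translate the lifting once along
the two-sided nonseparating circle of $K$, and project back. This gives a loop
$\gamma_2$. The following statement is established in~\cite[Section~6.3]{T1}.

\begin{prop}[Tchernov]\label{loops}
Every element of $\pi_1(\cC,\xi)$ has a nonzero power which is a product of
the loops $\gamma_1^{\pm1}$, the loops $\gamma_2^{\pm1}$ (when defined), and
conjugates of loops consisting of generic curves.
\end{prop}

\section{Rational Invariants on an Arbitrary Surface}
\subsection{Integrability.}

\begin{thm}\label{main}
Let $F$ be any surface, $\cC$ any component of the space of curves on $F$, and
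$\psi$ a weight system of order $n\ge1$ with values in a $\Q$-vector space.
Then statements \textrm{I} and \textrm{II} are equivalent.
\begin{description}
\item[\textrm{I}] $\psi$ is integrable.
\item[\textrm{II}] Either $n\ge2$, or $n=1$ and $\psi$ vanishes on
$\Delta(\gamma_1)$ and, if $\gamma_2$ is defined, on $\Delta(\gamma_2)$.
\end{description}
\end{thm}

The proof is in Section~\ref{pfmain}.

\begin{remarks}
The functions on the $T$-, $T^+$- and $T^-$-equivalence classes of~\cite{T1},
extended by zero to the other strata, are weight systems of order one. The
case $n=1$ of the theorem is Tchernov's criterion for a larger class of
functions, and it follows at once from Proposition~\ref{loops}. The new
assertion is the case $n\ge2$. It says that the invariants of order at most
$n$, modulo those of smaller order, form the space $\Hom(\cA_n,G)$.

For example, the function equal to $1$ on triple points and to $0$ on
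self-tangencies need not be integrable on a nonorientable surface~\cite{T1}.
However, for $n\ge2$ the function equal to $1$ when all $n$ singular points
are triple points, and to $0$ otherwise, is always integrable. We prescribe
only the highest derivative, so the integral may jump at self-tangencies.
\end{remarks}

\subsection{Double point formulas.}

Consider now the pairs $(c,P)$, where $c\in\cC$ and $P$ is a set of $n$
ordinary double points of $c$. Let $\cB_n$ be the free Abelian group on the
path components $[c,P]$ of the space of these pairs. Thus $[c,P]$ records the
regular homotopy classes, in the complement of $P$, of the $2n$ arcs into
which $P$ cuts $c$, up to moving $P$. For a generic curve put
\[
D_n(c)=\sum_{P}[c,P]\in\cB_n,
\]
where $P$ runs over all sets of $n$ double points of $c$.

This invariant has order at most $n$. To see this, surround the singular
points of a $k$-singular curve by disjoint discs. In $D_n^{(k)}$ the terms for
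which $P$ misses one of the discs cancel in pairs, and for $k>n$ no terms are
left. We denote the symbol of $D_n$ by $\partial_n:\cA_n\to\cB_n$.

\begin{thm}\label{formula}
Put $r=2$ for $F=S^2$, put $r=1$ for $F=\R P^2$ and $F=K$, and put $r=0$ for
every other surface. Every invariant $v$ of order at most $n$ with values in a
$\Q$-vector space $G$ can be written as
\begin{equation}\label{gauss}
v=v_0+\sum_{k=r+1}^n\phi_k\circ D_k,
\end{equation}
where $\phi_k\in\Hom(\cB_k,G)$ and $v_0$ has order at most $r$. In particular,
$v_0$ is constant if $F\ne S^2,\R P^2,K$.
\end{thm}

The proof is in Section~\ref{pfmain}. For $F=\R^2$ and $n=1$ this is Nowik's
theorem~\cite[Theorem~4.5]{N1}, which we use.

\section{Invariants with Values in an Arbitrary Abelian Group}
\subsection{The criterion.}

We call $F$ {\em hyperbolic\/} if it is not the sphere, the projective plane,
the plane, the annulus, the M\"obius band, the torus or the Klein bottle. A
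curve is {\em elementary\/} if it is homotopic to a power of a simple closed
curve. In particular, contractible curves are elementary.

\begin{thm}\label{integral}
Let $F$ be hyperbolic and $\xi$ nonelementary. Then statements \textrm{I} and
\textrm{II} are equivalent.
\begin{description}
\item[\textrm{I}] For every Abelian group $G$, every $G$-valued weight system
of order $n\ge2$ is integrable.
\item[\textrm{II}] $\vec\xi$ is not a proper power in $\pi_1(STF)$.
\end{description}
If \textrm{II} holds, then every finite order invariant with values in any
Abelian group has the form~\eqref{gauss} with constant $v_0$. If \textrm{II}
fails, there is a nonintegrable weight system of order two with values in a
finite cyclic group.
\end{thm}

The proof is in Sections~\ref{pfmain} and~\ref{counter}. We do not decide the
question of arbitrary coefficients for elementary curves or for the seven
nonhyperbolic surfaces.

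\subsection{When the obstruction in order one occurs.}

Let $\pi$ be the quotient of $\pi_1(\cC,\xi)$ by the central subgroup
generated by a full rotation of the parameter. All periods factor through
$\pi$.

\begin{thm}\label{periods}
Let $F$ be hyperbolic. If $\xi$ is elementary, then every weight system of
order one with values in a $\Q$-vector space is integrable. If $\xi$ is
nonelementary, then every homomorphism from $\pi$ to an Abelian group equals
$\psi\circ\Delta$ for some weight system $\psi$ of order one.
\end{thm}

The proof is in Sections~\ref{pfmain} and~\ref{pfperiods}.

For orientable hyperbolic $F$ it follows that $\Delta(\gamma_1)$ vanishes in
$\cA_1\otimes\Q$ exactly when $\xi$ is elementary. P.~Cahn~\cite{Cahn} proved
a characterization of the same kind for a different operation, which refines
the Turaev cobracket.

\section{Proofs}
\subsection{Reduction to three lemmas}\label{pfmain}

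\begin{lem}\label{inj}
The map $\partial_n\otimes\Q$ is injective in the following cases:

a) $n\ge2$ and $(F,n)\ne(S^2,2)$;

b) $n=1$, and either $F$ is the plane, the annulus, the M\"obius band or the
torus, or $F$ is hyperbolic and $\xi$ is elementary.
\end{lem}

\begin{lem}\label{nonel}
Let $F$ be hyperbolic and $\xi$ nonelementary. Assume that $G$ is a
$\Q$-vector space or that $\vec\xi$ is not a proper power. Then every weight
system of order $n\ge2$, and every integrable weight system of order $n=1$,
equals $\phi\circ\partial_n$ for some $\phi\in\Hom(\cB_n,G)$.
\end{lem}

\begin{lem}\label{sphere}
On $S^2$ every weight system of order two with values in a $\Q$-vector space
is integrable.
\end{lem}

If $\partial_n\otimes\Q$ is injective, every weight system with values in a
$\Q$-vector space has the form $\phi\circ\partial_n$, and so it is the symbol
of $\phi\circ D_n$. Together with Lemma~\ref{sphere} and
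Proposition~\ref{loops}, this gives Theorem~\ref{main} and the first assertion
of Theorem~\ref{periods}.

If the symbol of $v$ is $\phi\circ\partial_n$, then $v-\phi\circ D_n$ has
order at most $n-1$. By induction, Lemmas~\ref{inj} and~\ref{nonel} give
Theorem~\ref{formula} and all the assertions of Theorem~\ref{integral} under
assumption \textrm{II}.

The three lemmas are proved in Sections~\ref{pfinj}, \ref{pfnonel}
and~\ref{pfsphere}, after some preparation.

\subsection{Facts about curves and subsurfaces}

\begin{emf}{\em Dimension.\/}
We write $\dim Y\le k$ if the homology and cohomology of $Y$ vanish above
degree $k$ for all local systems of $\Q$-vector spaces. We write
$\dim_\Z Y\le k$ if this holds for all local systems of Abelian groups. Both
dimensions are subadditive in fibrations, and $\dim$ is unchanged by finite
coverings. By Serre's theorem~\cite[VIII.3]{Brown}, $\dim_\Z$ is unchanged by
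finite coverings of a finite-dimensional aspherical manifold.

Let $\Conf_kN$ be the space of ordered $k$-tuples of distinct points of a
surface $N$. Forgetting the points one at a time gives $\dim\Conf_kN\le k$ for
open $N$, and $\dim\Conf_kN\le k+1$ for closed $N$. For aspherical $N$ the
same bounds hold for $\dim_\Z$, also after division by a group of
permutations.
\end{emf}

\begin{emf}\label{glue}{\em Gluing.\/}
Suppose that two spaces have open covers indexed by the same set, and that a
map respects the covers and is a weak equivalence on every finite intersection
of their members. Then it is a weak equivalence~\cite[Section~6.7]{tomDieck}.
\end{emf}

\begin{emf}\label{hprinc}{\em The $h$-principle.\/}
The circle acts on spaces of curves by rotating the parameter. We write
$\widehat Y=Y\times_{S^1}S^\infty$ for the homotopy quotient.

Let $N$ be an aspherical surface. By the parametric
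$h$-principle~\cite{Gromov}, the spaces of immersed arcs in $N$ with fixed ends
and end directions have weakly contractible components. The component $\sigma$
of a closed curve $c$ is aspherical, and its fundamental group is the
centralizer $Z(\vec c)\subset\pi_1(STN)$. If $\vec c\ne1$, then
$\widehat\sigma$ is aspherical with group $Z(\vec c)/\langle\vec c\rangle$.

If $c$ is noncontractible and $N\ne T^2,K$, then $Z(\vec c)$ is $\Z$, or
$\Z^2$, or the group $\langle g,f\mid gfg^{-1}=f^{-1}\rangle$, in which case
$\vec c$ is an even power of $g$; see~\cite{T2}. If $c$ is contractible and
$\vec c\ne1$, then $Z(\vec c)/\langle\vec c\rangle$ maps to $\pi_1N$ with
finite kernel. Consequently:

a) $\dim\widehat\sigma\le1$ if $N$ is open and $\vec c\ne1$, or if $N$ is
hyperbolic and $c$ is noncontractible;

b) $\dim\widehat\sigma\le2$ if $N=T^2$ or $K$ and $c$ is noncontractible;

c) $\widehat\sigma$ is equivalent to a point or a circle if $N$ is hyperbolic,
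$c$ is noncontractible and $\vec c$ is not a proper power.
\end{emf}

\begin{emf}{\em Embeddings.\/}
A connected subset of a surface is {\em incompressible\/} if its fundamental
group injects. Homotopic simple arcs with common ends on the boundary are
isotopic~\cite{Epstein}, the space of arcs in an isotopy class is weakly
contractible~\cite{Gramain}, and so is the group of diffeomorphisms of a disc
fixed on the boundary~\cite{Smale}. Applying these results to one handle at a
time gives the following standard facts.

(E1) Let $M$ be a surface with compact nonempty boundary. Let a compact
subsurface $S$ and an open subset $W$ both be incompressible and contain
$\partial M$. Suppose that $S$ can be homotoped into $W$ relative to
$\partial M$. Then the embeddings $S\to W$ that are homotopic in $M$, relative
to $\partial M$, to the inclusion form a nonempty weakly contractible space.

(E2) For a compact connected subsurface $S$ of a surface $N$, taking the
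$1$-jet at a point $x\in S$ makes each component of $\Emb(S,N)$ weakly
equivalent to a covering of a component of the orthonormal frame bundle of $N$.
\end{emf}

Write $\Emb_0(S,N)$ for the component of the inclusion. The next lemma is a
smooth version of a part of T.~Yagasaki's results~\cite{Yagasaki}.

\begin{lem}\label{trace}
Suppose that $N$ is aspherical and that the image $H$ of $\pi_1S$ in $\pi_1N$
is nontrivial. Then $\Emb_0(S,N)$ is aspherical, and the trajectory of $x$
embeds its fundamental group in the centralizer of $H$.
\end{lem}

\begin{proof}
By (E2) it suffices to show that if the frame at $x$ along a loop of
embeddings $j_t$ represents $k$ times the fiber, then $k=0$. Lift $j_t$ to a
loop of $H$-equivariant embeddings
$\tilde\jmath_t:\tilde S\to\tilde N\cong\R^2$, where $\tilde S$ is a component
of the preimage of $S$. The winding number of
$\tilde\jmath_t(y)-\tilde\jmath_t(\tilde x)$ does not depend on
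$y\ne\tilde x$. It is $k$ for $y$ near $\tilde x$. It is $0$ for
$y=h\tilde x$ with $1\ne h\in H$, since the vector field $q\mapsto hq-q$ has no
zeros on $\R^2$.
\end{proof}

\begin{emf}\label{hulls}{\em Hulls.\/}
Let $N$ be open or hyperbolic, and let $c$ be a noncontractible curve on $N$.
Choose a hyperbolic metric without cusps, take a regular neighborhood of the
geodesic homotopic to $c$, and add the complementary discs. A {\em hull\/} of
$c$ is a subsurface isotopic to this one and containing $c$ in its interior.
We need the usual properties of this construction.

(H1) A compact incompressible subsurface $S$ with $c\subset\Int S$ is a hull
if and only if either $\chi(S)<0$ and $c$ fills $S$, or $\pi_1S$ is a maximal
cyclic subgroup of $\pi_1N$.

(H2) For a hull $S$, an element of $\pi_1N$ that conjugates $c$ into $\pi_1S$
belongs to $\pi_1S$.

(H3) The space of subsurfaces isotopic to a hull is weakly contractible.

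(H4) If a hull $S$ has $\chi(S)<0$, then only finitely many mapping classes of
$S$ (with boundary not fixed pointwise) preserve the homotopy class of $c$.

Properties (H1) and (H2) are seen by making $\partial S$ geodesic. By (H2) and
Lemma~\ref{trace}, the fibers of the map from $\Emb_0(S,N)$ to the space of
subsurfaces are copies of $\operatorname{Diff}_0S$, and they are weakly
equivalent to the total space. This gives (H3). Property (H4) holds because
the length of a filling curve is a proper function on Teichm\"uller
space~\cite{Kerckhoff}.

For a space of curves $\sigma$ and an open set $W$, let $\sigma(W)$ consist of
the curves of $\sigma$ lying in $W$. If $\sigma$ is the component of $c$ and
$S$ is a hull, then $\sigma(\Int S)\to\sigma$ is a weak equivalence by (H2)
and~\ref{hprinc}.
\end{emf}

\begin{defin}[of small sets]
For $F=\R^2,S^2,\R P^2$ no set is small. For the annulus, the M\"obius band and
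the torus, the {\em small sets\/} are the open discs. If $F$ is $K$ or is
hyperbolic, they are the connected open sets $W$ with trivial or infinite
cyclic fundamental group such that
\begin{equation}\label{star}
\text{every disc or M\"obius band in $F$ with boundary in $W$ lies in $W$.}
\end{equation}
We denote by $\cE$ the open set of curves that lie in some small set.
\end{defin}

All small sets satisfy~\eqref{star}, so they are incompressible, also after a
finite set is removed from $F$. Every component of the intersection of two
small sets is small. On $K$ the small sets are the discs and the nonseparating
annuli. On a hyperbolic surface, a compact connected subsurface lies in a
small set if and only if the image of its fundamental group is trivial or
cyclic.

Let $O_F$ be the following group acting on $F$: the group $SO(3)$ for $S^2$
and $\R P^2$; the translations for the torus; the circle of rotations for the
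plane, the annulus, the M\"obius band and $K$; the trivial group for hyperbolic
$F$. Let $e$ be the dimension of the Lie group $O_F$.

\begin{lem}\label{emb}
If a compact connected subsurface $S\subset F$ lies in no small set, then
$\dim\Emb_0(S,F)\le e$. For hyperbolic $F$ this space is weakly contractible.
\end{lem}

\begin{proof}
For $\R^2$, $S^2$ and $\R P^2$ use (E2). Otherwise $H\ne1$ and
Lemma~\ref{trace} applies. This settles the annulus, the M\"obius band and the
torus. For hyperbolic $F$ the group $H$ is not cyclic, so its centralizer is
trivial.

On $K$, adding the complementary discs to $S$ gives $K$, a M\"obius band or a
separating annulus. In the first two cases the centralizer of $H$ is cyclic.
In the third, a loop of embeddings extends to an isotopy of $K$ that returns a
complementary M\"obius band to itself. The trajectory of $x$ then normalizes
the fundamental group of that band, and this cyclic group is its own
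normalizer.
\end{proof}

\subsection{Curves with marked ordinary points}

Let $b\ge0$ and $m\in\{0,1,2\}^b$. Consider the space of pairs $(c,P)$, where
$c\in\cC$, $P=(p_1,\dots,p_b)\in\Conf_bF$, and $p_i$ is an ordinary point of
multiplicity $m_i$. Let $\Sigma$ be a component of this space, and let
$\Sigma_\cE\subset\Sigma$ be defined by the condition $c\in\cE$. Let $z$ be the
number of zeros in $m$.

\begin{prop}\label{strata}
\textrm{1.} If $\Sigma_\cE\ne\emptyset$, then
$\widehat\Sigma_\cE\to\widehat\Sigma$ is a weak equivalence.

\textrm{2.} If $\Sigma_\cE=\emptyset$ and $m\ne0$, then
$\dim\widehat\Sigma\le z+e$. For hyperbolic $F$, moreover,
$\dim_\Z(\widehat\Sigma/Q)\le z$ for every group $Q$ of permutations of the
points that preserves $\Sigma$.

\textrm{3.} Let $\Sigma_\cE=\emptyset$, $m=0$, and let $F$ be hyperbolic. Take
$(c,P)\in\Sigma$ such that $c$ has a hull $S$ in $F\setminus P$. Let $\sigma$
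be the component of $c$ among the curves on $F\setminus P$, and let $R$ be the
component of $P$ in $\Conf_b(F\setminus S)$. Then
$\sigma(\Int S)\times R\to\Sigma$ is a weak equivalence.
\end{prop}

The set $\cE$ is invariant under isotopies of $F$. Hence $\Sigma$ and
$\Sigma_\cE$ are bundles over the manifold that records $P$ and the directions
of the branches at $P$. It suffices to prove statement~1 for one component
$\sigma$ of a fiber that meets $\cE$.

\begin{emf}\label{arcs}{\em Case $m\ne0$.\/}
Let $P_+$ consist of the points of $P$ on the curve, and let $P_0$ consist of
the others. Form a surface $M$ from $F\setminus P_0$ by replacing each point of
$P_+$ with its circle of directions. Reparameterizations act freely on our
curves, and we factor them out; up to weak equivalence this replaces $\Sigma$
by $\widehat\Sigma$. Now $\sigma$ is a component of a space of systems of
immersed arcs in $M$, with fixed and pairwise distinct ends on $\partial M$.
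By~\ref{hprinc} it is weakly contractible. So is $\sigma(W)$ for small $W$,
unless it is empty.

Give $M$ a hyperbolic metric with strictly convex boundary. Let $\Lambda$ be
the union of $\partial M$ and the geodesic arcs homotopic to the arcs of
$\sigma$. It is a connected graph. Let $S$ be its regular neighborhood with the
complementary discs added. Adding kinks to the geodesic arcs gives a curve
$c_0\in\sigma$ in $S$. Let $\tilde\Lambda$ be a component of the preimage of
$\Lambda$ in the universal covering $\tilde M$. Two lifted geodesic arcs meet
if and only if their ends are linked on $\partial\tilde M$, and any two arcs
with linked ends meet. This has two consequences.

(A) {\em If $W$ is small and $\sigma(W)\ne\emptyset$, then $S$ can be homotoped
into $W$ in $M$, relative to $\partial M$.} Indeed, lift the arcs of a curve
from $\sigma(W)$. They connect all the boundary components of $\tilde M$
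contained in $\tilde\Lambda$, so these lie in one component of the preimage of
$W$. Hence every path in $S$ with ends on $\partial M$ can be homotoped into
$W$ with its ends fixed.

(B) {\em If a diffeomorphism $\varphi$ of $M$ is the identity on $\partial M$
and preserves $\sigma$, then $\varphi|_S$ is homotopic to the inclusion
relative to $\partial M$.} Indeed, take the lifting $\tilde\varphi$ that fixes
pointwise one boundary component in $\tilde\Lambda$. It preserves the cyclic
order on $\partial\tilde M$ and permutes the pairs of ends of the lifted arcs.
If it fixes one end of an arc, it fixes the other end and the whole boundary
component through it. It then permutes the finitely many ends of the arcs
linked with this arc, preserving their linear order, so it fixes them too. As
$\tilde\Lambda$ is connected, $\tilde\varphi$ fixes all the boundary components
in $\tilde\Lambda$ pointwise. So $\varphi$ preserves the homotopy class of
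every path in $S$ with ends on $\partial M$.

Let $E$ be the space of embeddings $S\to M$ homotopic to the inclusion relative
to $\partial M$. It is weakly contractible by (E1). Let $E(W)$ consist of those
with image in $W$. By (A) and (E1), for every small $W$ the spaces $E(W)$ and
$\sigma(W)$ are both empty or both weakly contractible. If $\sigma$ meets
$\cE$, then some $E(W)$ is nonempty, and by isotopy extension the sets $E(W)$
cover $E$. By~\ref{glue}, the map $E\to\sigma\cap\cE$, $j\mapsto jc_0$, is a
weak equivalence. This proves statement~1.

For statement~2, regard $S$ as a subsurface of $F$. It contains $c_0$, so it
lies in no small set. Let $\cL$ be the component of the inclusion and $P_0$ in
the space of pairs $(j,P_0')$, where $j\in\Emb(S,F)$ and
$P_0'\in\Conf_z(F\setminus jS)$. By Lemma~\ref{emb}, $\dim\cL\le z+e$, and
$\dim_\Z\cL\le z$ for hyperbolic $F$.

Choosing local orientations at the points of $P_+$ defines a finite covering of
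$\widehat\Sigma$. The map $(j,P_0')\mapsto(jc_0,jP_+\cup P_0')$ lifts to a
component $\Sigma'$ of this covering. Both $\cL$ and $\Sigma'$ fiber over the
manifold $B$ that records $P$, the branch directions and the local
orientations. These data determine the $1$-jets of $j$ at $P_+$ up to a
contractible choice, so both fibers have weakly contractible components. By (B)
and (E1), a loop in $B$ that lifts to a loop in $\Sigma'$ also lifts to a loop
in $\cL$. Thus $\cL\to\Sigma'$ is a weak equivalence, and
$\dim\widehat\Sigma\le z+e$.

For hyperbolic $F$, the space $\widehat\Sigma/Q$ is equivalent to a covering of
the aspherical manifold that records $P$ and the branch directions modulo $Q$.
Serre's theorem gives the bound for $\dim_\Z$.
\end{emf}

\begin{emf}{\em Case $m=0$, statement~1.\/}
Put $M=F\setminus P$. Since small sets exist, $M$ is aspherical.

Suppose first that the curves of $\sigma$ are contractible in $M$, so that
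$\vec c$ is $k$ times the fiber of $STM$. Send $c$ to its initial velocity
direction, together with the local orientation that makes $k$ positive if
$k\ne0$. By~\ref{hprinc} this is a weak equivalence from $\sigma$ to a covering
of $STM$ of degree one or two. For small $W$, it is also a weak equivalence
from $\sigma(W)$ to the part of this covering over $W$. The small sets cover
$F$, so~\ref{glue} gives statement~1.

Suppose next that the curves are noncontractible in $M$, and that $M\ne K$. Let
$E$ be the space of pairs $(c,S)$, where $c\in\sigma$ and $S$ is a hull of $c$
in $M$. By~\ref{hulls}, the projection $E\to\sigma$ is a weak equivalence. An
incompressible annulus fails to carry a maximal cyclic subgroup only if its
core bounds a M\"obius band~\cite{Epstein}. So by (H1) and~\eqref{star}, a
subsurface of $W\setminus P$, with $W$ small, is a hull in $W\setminus P$ if
and only if it is a hull in $M$. Hence the set $E(W)$ of pairs with
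$S\subset W$ projects to $\sigma(W)$ by a weak equivalence. One of the sets
$E(W)$ is nonempty, so by isotopy extension they cover $E$. By~\ref{glue},
$E\to\sigma\cap\cE$ is a weak equivalence, and statement~1 follows.

For $M=K$ use the same argument, calling any compact nonseparating annulus
around $c$ a hull. By Lemma~\ref{trace} the space of these annuli is equivalent
to a circle. The map $E\to\sigma$ is again a weak equivalence, because both
spaces are aspherical with the group $\Z^3$ generated by the sliding of a kink,
the rotation of the annulus and the action of $O_K$.
\end{emf}

\begin{emf}\label{stab}{\em Case $m=0$, statement~3.\/}
The curves of $\sigma$ are noncontractible in $F\setminus P$, since otherwise
$\sigma$ would meet $\cE$. We know that $\sigma(\Int S)\to\sigma$ is a weak
equivalence. It remains to show that $\pi_1R$ maps isomorphically onto the
stabilizer of $\sigma$ in the pure braid group $\pi_1\Conf_bF$.

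By Lemma~\ref{emb}, $R$ is equivalent to a component $\cL$ of the space of
pairs $(j,P')$, where $j\in\Emb(S,F)$ and $P'\in\Conf_b(F\setminus jS)$. The
fibers of $\cL\to\Conf_bF$ have weakly contractible components by
Lemma~\ref{trace}. This gives injectivity.

A braid that fixes $\sigma$ is the trajectory of $P$ under an isotopy
$\varphi_t$ of $F$. Since $\varphi_1S$ is a hull, we can arrange that
$\varphi_1S=S$. By (H4) and Nielsen realization we can also arrange that
$\varphi_1|_S$ is periodic. Let $S^+$ be $S$ together with its complementary
discs in $F$. Then $\chi(S^+)<0$, and $\pi_1S^+$ is its own normalizer in
$\pi_1F$. So $\varphi_1|_{S^+}$ is homotopic to the identity of $S^+$. Coning
extends $\varphi_1|_S$ to a periodic homeomorphism of $S^+$ in the same
homotopy class, and such a homeomorphism must be the identity. Thus
$(\varphi_t|_S,\varphi_tP)$ is a loop in $\cL$. This completes the proof of
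Proposition~\ref{strata}. \qed
\end{emf}

\subsection{A complex which computes weight systems}

Put $X=\widehat\cC\times\Conf_nF$. Let $U_i\subset X$ be the open set where
$p_i$ is ordinary for the curve. For $I\subset\{1,\dots,n\}$ put
$U_I=\bigcap_{i\in I}U_i$, with $U_\emptyset=X$. From now on, chains and
cochains on subsets of $X$ are twisted by the orientation system of $\Conf_nF$.

The Mayer--Vietoris complex $\bigoplus_IC_{*-|I|}(U_I)$ computes
$H_*(X,\bigcup_iU_i)$. It consists of free modules over the symmetric group
$\Sym_n$. Let $T$ be its tensor product over $\Sym_n$ with the sign
representation. Then $T$ computes the homology of the pair
$(X,\bigcup_iU_i)/\Sym_n$, additionally twisted by the sign.

Stratify $U_I$ by the multiplicities $m\in\{0,1,2\}^I$. The stratum
$\Sigma_{I,m}$ is a submanifold of codimension $|m|=\sum m_i$. With $b=|I|$ and
$a=n-b$, it is a bundle with fiber $\Conf_a(F\setminus P)$ over a union of the
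spaces $\widehat\Sigma$ of Proposition~\ref{strata}. Filter $T$ first by $b$
and then by $|m|$. By the Thom isomorphism, the successive quotients are sums
of {\em pieces\/} with homology
\begin{equation}\label{piece}
H_{*-b-|m|}(\Sigma_{I,m}/Q).
\end{equation}
Here $Q\subset\Sym_n$ is the stabilizer of $(I,m)$, and the coefficients form a
local system of rank one. The last piece, with $b=n$ and $m=(2,\dots,2)$, is a
quotient complex $T^{\rm top}$ of $T$.

\begin{prop}\label{complex}
The homology of $T$ and of $T^{\rm top}$ vanishes below degree $3n$. In degree
$3n$ the projection $T\to T^{\rm top}$ induces
$\pm\partial_n:\cA_n\to\cB_n$. The same holds with $\cC\cap\cE$ in place of
$\cC$.
\end{prop}

\begin{proof}
The complement of $\bigcup U_i$ is the locus where all the $p_i$ are singular.
The locus where they are all simple has codimension $3n$. Its normal space is
$\bigoplus_i(T_{p_i}F\oplus\R)$, where each $\R$ is oriented towards the
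positive resolution. So the twisting of $T$ is exactly the coorientation system
of this locus, and each of its components gives one generator.

Codimension $3n+1$ occurs when one point is of one of the three kinds listed
before~\eqref{local} and the others are simple. The boundaries of the normal
cells of these strata are the local relations. By multijet transversality,
generic chains of dimension at most $3n+1$ avoid everything else. Hence
$H_k(T)=0$ for $k<3n$, and $H_{3n}(T)=\cA_n$.

For the last piece the normal space is $\bigoplus T_{p_i}F$, and the sign
representation cancels the Mayer--Vietoris sign. So its coefficients are
trivial, and $H_{3n}(T^{\rm top})=\cB_n$.

Finally, let $c$ be $n$-singular, with small discs $V_i$ around its singular
points and with unfolding $c_t$, $t\in[-1,1]^n$. Its class is represented by
the cell $\prod_i([-1,1]\times V_i)\to X$, $(t,P)\mapsto(c_t,P)$. The
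projection to the term $I=\{1,\dots,n\}$ takes this class to the cycle
$\pm\prod_i\partial([-1,1]\times V_i)$ in $U_I$. This cycle meets the last
stratum where $t=\epsilon\in\{\pm1\}^n$ and each $p_i$ is a double point of
$c_\epsilon$ in $V_i$. The sign of the intersection is
$\epsilon_1\cdots\epsilon_n$. The resulting sum is $D_n^{(n)}(c)$.
\end{proof}

\subsection{Proof of Lemma~\ref{inj}}\label{pfinj}

In this section all groups are tensored with $\Q$.

For the plane and $n=1$, every weight system is integrable, since $\pi_1\cC$ is
generated by a rigid rotation. By Nowik's theorem~\cite{N1}, every invariant of
order one is a constant plus a linear function of $D_1$. So $\partial_1$ is
injective. We exclude this case from now on.

Call a class $[c,P]$ {\em small\/} if it has a representative with $c\in\cE$.

\begin{prop}\label{relative}
In the cases of Lemma~\ref{inj}, if $x\in\cA_n$ and $\partial_nx$ is a
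combination of small classes, then so is $x$.
\end{prop}

\begin{proof}
Let $\bar T$ and $\bar T^{\rm top}$ be the quotients of $T$ and $T^{\rm top}$
by the corresponding complexes for $\cC\cap\cE$. By Proposition~\ref{complex},
we have to show that $H_k(\bar T)\to H_k(\bar T^{\rm top})$ is injective for
$k=3n$.

{\em Step 1: it suffices to prove this for $k=3n+e$.} There is a class
$\theta\in H^e(\Conf_nF)$, with untwisted rational coefficients, which is
nonzero on the orbits of $O_F$. For the annulus, the M\"obius band, the torus
and $K$, it is pulled back from $F$. For the plane it is $d\arg(p_1-p_2)$. For
$\R P^2$ it is pulled back from $\Conf_2\R P^2$, which retracts equivariantly
onto the orbit of a pair of orthogonal lines. For $S^2$ we have $n\ge3$, and it
is pulled back from $\Conf_3S^2\simeq SO(3)$. After averaging, $\theta$ is
$\Sym_n$-invariant.

The action of the fundamental class of $O_F$ raises degrees by $e$ and commutes
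with the projection to $\bar T^{\rm top}$. The group $H_{3n}(\bar T)$ is
spanned by classes $x$ of cells, and for them
$\theta\cap([O_F]\cdot x)=\pm\langle\theta,[O_F]\rangle x$. So this action is
injective on $H_{3n}(\bar T)$, which completes the step.

{\em Step 2: two acyclic parts.} For $F=S^2$ or $\R P^2$, the piece
$I=\emptyset$ is acyclic. Indeed, by Poincar\'e duality the twisted homology of
$\Conf_nF/\Sym_n$ is the sign-isotypic part of $H^*_c(\Conf_nF)$. Every point
of $F^n\setminus\Conf_nF$ is fixed by a transposition, so this is the
sign-isotypic part of $H^*(F^n)$. It vanishes for $\R P^2$ if $n\ge2$, and for
$S^2$ if $n\ge3$.

Now let $F=\R^2$, $S^2$ or $\R P^2$, and let $\vec\xi=1$. Put
$P_I=\{p_i\mid i\in I\}$. Let $N_I\subset U_I$ be the locus where $c$ misses
$P_I$ and $\vec c$ is contractible in $ST(F\setminus P_I)$. It is a union of
components of $\Sigma_{I,0}$. The sets $N_I$ define a subcomplex of $T$, and we
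claim that it is acyclic.

It suffices to check this before taking the homotopy quotient by $S^1$. The
initial velocity then maps $N_I$ to
\[
N_I'=\{(u,P)\in STF\times\Conf_nF\mid u\in ST(F\setminus P_I)\}.
\]
By~\ref{hprinc} this is a weak equivalence, except when $I=\emptyset$ and $F$
is closed. In that case both terms are acyclic by the first paragraph of this
step. Since $n\ge2$, the sets $N_i'$ cover $N_\emptyset'$, and their
intersections are the $N'_I$. So their Mayer--Vietoris complex is acyclic,
which proves the claim. We factor out this subcomplex.

{\em Step 3: counting dimensions.} We show that no remaining piece, except the
last one, has homology in degree $3n+e$. Let $z$ and $y$ be the numbers of
zeros and ones in $m$. By~\eqref{piece}, the relevant degree for the stratum is
\[
q=3n+e-b-|m|=e+3a+2z+y.
\]
The components that meet $\cE$ contribute nothing to $\bar T$, by
Proposition~\ref{strata}.1. We check that the others have dimension less than
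$q$.

If $m\ne0$, the dimension is at most $e+z+a$ by Proposition~\ref{strata}.2.
This is less than $q$ unless $a=z=y=0$, which is the last piece.

If $m=0$ and $b\ge1$, then $q\ge2n+e$. The component fibers over $\Conf_nF$.
The fiber has dimension at most $1$ by~\ref{hprinc}a, because the curves with
$\vec c=1$ have been removed, either by Step~2 or because their component meets
$\cE$. There are four possibilities.
\begin{itemize}
\item For nonhyperbolic $F$ and $n\ge2$, the dimension is at most $n+2<2n+e$.
\item For the annulus, the M\"obius band and the torus with $n=1$, it is at
most $1+e<2+e$.
\item For hyperbolic $F$ and $n\ge2$, Proposition~\ref{strata}.3 bounds it by
$1+b+a=n+1<2n$.
\item For hyperbolic $F$, $n=1$ and elementary $\xi$, the region $R$ of
Proposition~\ref{strata}.3 is a disc. Otherwise $S$ would be incompressible in
$F$, with $\chi(S)<0$, and filled by $c$, so that $\xi$ would be
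nonelementary. Hence the dimension is at most $1<2$.
\end{itemize}

If $b=0$, then $q=3n+e$, and by Step~2 we may assume that $F$ is aspherical.
Let $n\ge2$. By~\ref{hprinc}, the dimension of $X$ is at most $n+2<3n$, except
on $T^2$ and $K$, where it is at most $n+3<3n+e$. Let $n=1$. The dimension is
at most $2<4$ on the annulus and the M\"obius band, and at most $4<5$ on the
torus. On a hyperbolic surface, the component of an elementary curve meets
$\cE$.
\end{proof}

This proves Lemma~\ref{inj} for $\R^2$, $S^2$ and $\R P^2$, where there are no
small classes.

\begin{emf}{\em Passing to small sets.\/}
For a surface $W$, let $\cA_n(W)$ and $\cB_n(W)$ be the sums of our groups over
all the components of the space of curves on $W$. Isotopic embeddings $W\to F$
induce the same maps on these groups. For a small set $W$ with inclusion $i_W$,
let $\Phi_W$ be the finite group of mapping classes $\varphi$ of $W$ such that
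$i_W\varphi$ is isotopic to $i_W$. A generator of $\cA_n(W)$ or $\cB_n(W)$ has
{\em disc type\/} if it has a representative in a disc in $W$. Choose one small
set in each isotopy class.

Suppose that generators of $\cB_n(W)$ and $\cB_n(W')$ have the same image in
$\cB_n(F)$. After an isotopy of $W'$, they are represented in $\sigma(W)$ and
$\sigma(W')$ for the same $\sigma$. In the notation of~\ref{arcs}, they are
then represented by $jc_0$ and $j'c_0$, where $j\in E(W)$ and $j'\in E(W')$.
Since $E$ is connected, a further isotopy of $W'$ makes $j=j'$. Both generators
now come from one generator for a component $W''$ of $W\cap W'$.

The set $W''$ is small. If it is not a disc, then by~\eqref{star} its
inclusions in $W$ and $W'$ are homotopy equivalences, and so they are isotopic
to diffeomorphisms. The same is true if $W$ and $W'$ are both discs. Therefore:

(C) {\em If one of the two generators is not of disc type, or if $W$ and $W'$
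are both discs, then $W=W'$ and the generators lie in one orbit of $\Phi_W$.}

Now let $\partial_nx=0$. By Proposition~\ref{relative},
$x=\sum_Wi_{W*}x_W$ with $x_W\in\cA_n(W)$. After averaging, $x_W$ is
$\Phi_W$-invariant, and so is $\partial_nx_W$. By (C), the coefficients of
$\partial_nx_W$ on an orbit that is not of disc type add up to zero, so they
all vanish. Proposition~\ref{relative}, applied to the annulus or M\"obius band
$W$, shows that $x_W$ is a combination of classes of disc type.

Hence $x=i_{D*}x_D$ for a disc $D$, and we may take $x_D$ to be
$\Phi_D$-invariant. By (C) again, $\partial_nx_D=0$. The case of the plane
gives $x_D=0$. This completes the proof of Lemma~\ref{inj}. \qed
\end{emf}

\subsection{Proof of Lemma~\ref{nonel}}\label{pfnonel}

Here $e=0$, and $\cC$ does not meet $\cE$.

\begin{emf}{\em Case $n\ge2$.\/}
By Lemma~\ref{inj} we may assume that $\vec\xi$ is not a proper power. Then no
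curve of $\cC$ lying in $F\setminus P$ lifts to a proper power in
$\pi_1ST(F\setminus P)$. We claim that the bounds of Step~3 hold for
$\dim_\Z(\Sigma_{I,m}/Q)$.

For $m\ne0$ this follows from Proposition~\ref{strata}.2, and for $b=0$
from~\ref{hprinc}c. For $m=0$ and $b\ge1$, the space $\widehat\Sigma$ modulo
permutations fibers over a covering of the unordered configuration space of
$F$. The fiber $\widehat\sigma$ is a point or a circle by~\ref{hprinc}c. The
base is an aspherical manifold which, by~\ref{stab}, has a finite covering
equivalent to $R$. So its $\dim_\Z$ is at most $b$, and the claim follows.

Thus no piece except the last has cohomology in degree $3n$ with coefficients
in $G$. So $H^{3n}(T^{\rm top};G)\to H^{3n}(T;G)$ is onto. By
Proposition~\ref{complex} this is the map $\Hom(\cB_n,G)\to\Hom(\cA_n,G)$
induced by $\pm\partial_n$.
\end{emf}

\begin{emf}\label{none}{\em Case $n=1$.\/}
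Now $X=\widehat\cC\times F$. Put $U=U_1$, and let $X_0\subset U$ be the stratum
of multiplicity zero. The weight systems form the group $H^3(X,U;G)$. The
strata of multiplicities one and two have $\dim_\Z=0$, by
Proposition~\ref{strata}.2. Hence, for any coefficients,
\begin{equation}\label{UX0}
H^3(U,X_0)=0,\qquad\text{and}\qquad \Hom(\cB_1,G)\to H^2(U,X_0;G)\ \text{is onto.}
\end{equation}

Let $S$ be a hull in $F$ of a curve of $\cC$, and put
$Y=\widehat{\cC(\Int S)}\times(F\setminus\Int S)\subset X_0$. Apply
Proposition~\ref{strata}.3 to a component of $X_0$. If $R$ is not a disc, the
hull in $F\setminus p$ is incompressible in $F$, so by (H1) it is isotopic to
$S$. By (H3), different components of $F\setminus\Int S$ give different
components of $X_0$. We conclude:

(D) {\em The inclusion of $Y$ is a weak equivalence onto a finite union of
components of $X_0$. Every other component is equivalent to a space
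$\widehat\sigma$, and its projection to $F$ is null-homotopic.}

Every loop $\gamma$ in $\cC$ can be deformed into $\cC(\Int S)$. The class
$\gamma\times[S]\in H_3(X,Y)$ then maps to $\pm\Delta(\gamma)\in H_3(X,U)$. So
far we have used no assumption on $G$ or on the roots of $\vec\xi$.

Under the assumptions of the lemma, $\widehat\cC$ and the spaces
$\widehat\sigma$ have no cohomology above degree one, by~\ref{hprinc}. By (D),
$H^2(X_0,Y;G)=0$. So $H^3(X,X_0;G)$ injects into
\[
H^3(X,Y;G)=H^3\bigl(\widehat\cC\times(S,\partial S);G\bigr)=\Hom(\pi,G).
\]
The image of a weight system in this group is its period homomorphism. Thus an
integrable weight system vanishes in $H^3(X,X_0;G)$, and so it comes from
$H^2(U,X_0;G)$. By~\eqref{UX0} it factors through $\partial_1$. \qed
\end{emf}

\subsection{End of the proof of Theorem~\ref{periods}}\label{pfperiods}

We keep the notation of~\ref{none}. Let
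$\alpha\in\Hom(\pi,G)=H^1(\widehat\cC;G)$. Let $\mu\in H^2(F,F\setminus\Int S)$
be the twisted class equal to $1$ on $[S]$. By (D), the class
$\alpha\times\mu\in H^3(X,Y;G)$ vanishes in $H^3(X_0,Y;G)$. By~\eqref{UX0} it
vanishes in $H^3(U,Y;G)$. So it comes from a weight system in $H^3(X,U;G)$,
whose period homomorphism is $\pm\alpha$. \qed

\subsection{End of the proof of Theorem~\ref{integral}}\label{counter}

Let $\vec\xi=\eta^d$, with $d\ge2$ as large as possible. All coefficients in
this section are in the ring $\Z/d$. In each of the three centralizers listed
in~\ref{hprinc}, the subgroup $\langle\eta\rangle$ is a retract. So there is a
homomorphism $\alpha:\pi\to\Z/d$ with $\alpha(\eta)=1$. By
Theorem~\ref{periods}, it is the period homomorphism of a weight system
$\psi_1$ of order one.

\begin{emf}\label{psitwo}{\em An integrable $\psi_2\in H^3(X,U)$ with
$\alpha\cup\psi_2\ne0$.\/}
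Take a curve with lifting $\eta$ that misses a point $p$, and traverse it $d$
times. The result is fixed by $\Z/d\subset S^1$, so it defines a map
$\iota:B(\Z/d)\to X_0$. The homotopy class of $\iota$ in $X$ does not depend on
the curve.

By winding the curve around $p$ many times, we can make the minimal
self-intersection number of its class in $F\setminus p$ arbitrarily large.
Hence the maps $\iota$ land in infinitely many components of $X_0$. Choose
$\iota_1$ and $\iota_2$ landing in different components $\Sigma_1$ and
$\Sigma_2$, both disjoint from $Y$. By (D), the orientation twisting is trivial
on $\Sigma_1$.

Let $\beta\in H^2(X_0)$ be the Bockstein of $\alpha$ on $\Sigma_1$, and zero on
all the other components. By~\eqref{UX0} it extends to a class
$\beta\in H^2(U)$. Put $\psi_2=\delta\beta\in H^3(X,U)$. Since $\beta|_Y=0$, the
weight system $\psi_2$ has no periods, so it is integrable.

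The class $\iota_1^*(\alpha\cup\beta)$ generates $H^3(B(\Z/d))$, while
$\iota_2^*(\alpha\cup\beta)=0$. As $\iota_1$ and $\iota_2$ are homotopic in $X$,
the class $\alpha\cup\beta$ does not extend to $X$. Hence
$\alpha\cup\psi_2=\pm\delta(\alpha\cup\beta)\ne0$.
\end{emf}

\begin{emf}{\em The nonintegrable weight system.\/}
Put
\[
\psi[c,\{p,q\}]=\psi_1[c,p]\,\psi_2[c,q]+\psi_1[c,q]\,\psi_2[c,p].
\]
In a local relation at $q$ the class $[c_j,p]$ does not depend on $j$. So
$\psi$ is a weight system of order two. Suppose that it is the symbol of an
invariant $v$.

Let $\tilde\cC\to\cC$ be the cyclic covering defined by $\alpha$, with deck
transformation $\rho$. Our definitions and Proposition~\ref{complex} apply to
$\tilde\cC$ without change. On $\tilde\cC$, the weight system $\psi_1$ has an
integral $v_1$ with $v_1\circ\rho=v_1+1$. Let $v_2$ be an integral of $\psi_2$
on $\cC$. The second derivative of $v_1v_2$ is $\psi$. So $h=v_1v_2-v$ has
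order at most one, and $h\circ\rho-h=v_2$.

Let $L$ be the local system $(\Z/d)^2$ on which $\rho$ acts by
$(s,t)\mapsto(s+t,t)$. The pair $(h^{(1)},\psi_2)$ is an equivariant
homomorphism $H_3(\tilde X,\tilde U)\to L$. The lower homology of
$(\tilde X,\tilde U)$ vanishes, so this homomorphism defines a class in
$H^3(X,U;L)$ that lifts $\psi_2$. But the connecting homomorphism of
$0\to\Z/d\to L\to\Z/d\to0$ is multiplication by $\pm\alpha$. Thus
$\alpha\cup\psi_2=0$, which contradicts~\ref{psitwo}. \qed
\end{emf}

\subsection{Proof of Lemma~\ref{sphere}}\label{pfsphere}

In this section homology is rational and $SO(3)$-equivariant. This does not
change the lowest homology group in Proposition~\ref{complex}. Let
$U\subset\widehat\cC\times S^2$ be the locus where the one marked point is
ordinary.

\begin{emf}\label{sph1}{\em $H_3(U)=H_5(U)=0$, and
$H_6(U)\to H_6(\widehat\cC\times S^2)$ is onto.\/}
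The group $SO(3)$ acts simply transitively on $STS^2$. So by~\ref{hprinc} the
strata of multiplicities one and two contribute only in degrees one and two.

Fixing the marked point reduces the group to the torus $S^1\times SO(2)$. Let
$s$ and $t$ be the corresponding classes of degree two. The components of the
stratum of multiplicity zero are the spaces of planar curves of index $\omega$,
for all $\omega$ of one parity. Each is equivalent to a circle, and has
equivariant cohomology $\Q[s,t]/(t+\omega s)$. This gives $H_3(U)=H_5(U)=0$.

By the $h$-principle, $\cC\simeq SO(3)\times\Omega S^3$. Its ordinary rational
cohomology is free on generators $x$ and $y$ of degrees $3$ and $2$. So the
equivariant cohomology is computed by $\Q[s,t,y]\otimes\Lambda[x]$, where $dx$
is a quadratic form in $s,t,y$. We have $t^2=0$ on
$\cC/SO(2)\simeq S^2\times\Omega S^3$. Hence, after rescaling,
$dx=t^2+s\lambda$ for a linear form $\lambda$, and the cohomology is
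$\Q[s,t,y]/(t^2+s\lambda)$.

Restriction to the component of index $\omega$ is evaluation at a point
$(1:-\omega:y_\omega)$ of this conic. There are infinitely many $\omega$, so
$\lambda$ involves $y$, the conic is irreducible, and these points are Zariski
dense in it. Thus restriction to $U$ is injective in cohomology, which proves
the claim.
\end{emf}

\begin{emf}{\em Construction of the integral.\/}
Let $n=2$. Forgetting a point shows that each pair $(X,U_i)$ is equivalent to
$(\widehat\cC\times S^2,U)$. By~\ref{sph1}, $H_6(X,U_1)=0$ and $H_5(U_2)=0$. So
the connecting maps
\[
H_6(X,U_1\cup U_2)\to H_5(U_2,U_1\cap U_2)\to H_4(U_1\cap U_2)
\]
are injective. Let $\bar U\subset\widehat\cC\times S^2\times S^2$ be the locus
where both points are ordinary, but may coincide. The Thom isomorphism for the
diagonal gives $H_5(\bar U,U_1\cap U_2)=H_3(U)=0$. Summing over the two
orderings of the singular points, we obtain an injection
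$\kappa:\cA_2\otimes\Q\to H_4(\bar U)$.

For a generic curve put $J(c)=[\{c\}\times S^2\times S^2]\in H_4(\bar U)$. It
remains to show that $J$ has order at most two and symbol $\pm\kappa$. Then
every weight system is the symbol of a linear function of $J$.

Let $c$ be $k$-singular, with unfolding $c_t$ supported in discs
$V_1,\dots,V_k$. Choose disjoint larger discs $V_j'$, and functions
$\tau_j:S^2\to[-1,1]$ equal to $1$ on $V_j$ and to $-1$ outside $V_j'$. The
class $J(c_\epsilon)$ is represented by the map
$(p_1,p_2)\mapsto(c_t,p_1,p_2)$, where $t_j=-1$ if $\epsilon_j=-1$, and
$t_j=\max(\tau_j(p_1),\tau_j(p_2))$ if $\epsilon_j=1$. Indeed, the linear
homotopy from $t$ to $\epsilon$ stays in $\bar U$.

In the alternating sum over $\epsilon$, the parts of these cycles where some
$V'_j$ contains neither point cancel. For $k=3$ nothing is left. For $k=2$ the
parts over $V_1'\times V_2'$ and $V_2'\times V_1'$ are left. They form the
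products of two spheres that appear in the proof of Proposition~\ref{complex},
so $J^{(2)}=\pm\kappa$. \qed
\end{emf}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I.~Arnold, {\em Plane curves, their invariants,
perestroikas and classifications}, Adv. Soviet Math. {\bf 21} (1994), 33--91.

\bibitem{Brown} K.~S.~Brown, {\em Cohomology of groups}, Springer, 1982.

\bibitem{Cahn} P.~Cahn, {\em A generalization of the Turaev cobracket and the
minimal self-intersection number of a curve on a surface}, arXiv:1004.0532.

\bibitem{tomDieck} T.~tom Dieck, {\em Algebraic topology}, European
Mathematical Society, 2008.

\bibitem{Epstein} D.~B.~A.~Epstein, {\em Curves on $2$-manifolds and
isotopies}, Acta Math. {\bf 115} (1966), 83--107.

\bibitem{GPV} M.~Goussarov, M.~Polyak and O.~Viro, {\em Finite type invariants
of classical and virtual knots}, Topology {\bf 39} (2000), 1045--1068.

\bibitem{Gramain} A.~Gramain, {\em Le type d'homotopie du groupe des
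diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. (4)
{\bf 6} (1973), 53--66.

\bibitem{Gromov} M.~Gromov, {\em Partial differential relations}, Springer,
1986.

\bibitem{Inshakov} A.~V.~Inshakov, {\em Invariants of types $j^+$, $j^-$, and
st for smooth curves on two-dimensional manifolds}, Funct. Anal. Appl.
{\bf 33} (1999), 189--198.

\bibitem{Ito} N.~Ito, {\em Finite-type invariants for curves on surfaces},
arXiv:0803.2082.

\bibitem{Kerckhoff} S.~P.~Kerckhoff, {\em The Nielsen realization problem},
Ann. of Math. (2) {\bf 117} (1983), 235--265.

\bibitem{Kontsevich} M.~Kontsevich, {\em Vassiliev's knot invariants}, Adv.
Soviet Math. {\bf 16}, Part~2 (1993), 137--150.

\bibitem{N1} T.~Nowik, {\em Order one invariants of planar curves},
arXiv:0712.4071.

\bibitem{N2} T.~Nowik, {\em Order one invariants of spherical curves},
arXiv:0710.2101.

\bibitem{Polyak} M.~Polyak, {\em Invariants of curves and fronts via Gauss
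diagrams}, Topology {\bf 37} (1998), 989--1009.

\bibitem{Smale} S.~Smale, {\em Diffeomorphisms of the $2$-sphere}, Proc. Amer.
Math. Soc. {\bf 10} (1959), 621--626.

\bibitem{T1} V.~Tchernov, {\em Arnold-type invariants of curves on surfaces},
J. Knot Theory Ramifications {\bf 8} (1999), 71--97; arXiv:math/9906125.

\bibitem{T2} V.~Tchernov, {\em Homotopy groups of the space of curves on a
surface}, Math. Scand. {\bf 86} (2000); arXiv:math/9906123.

\bibitem{Vassiliev} V.~A.~Vassiliev, {\em Cohomology of knot spaces}, Adv.
Soviet Math. {\bf 1} (1990), 23--69.

\bibitem{Yagasaki} T.~Yagasaki, {\em Homotopy types of the components of spaces
of embeddings of compact polyhedra into $2$-manifolds}, arXiv:math/0211104.

\end{thebibliography}

\end{document}
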